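\documentclass[10pt,letterpaper]{amsart}
\usepackage{amsmath, amssymb}
\numberwithin{equation}{section}

\newtheorem{tm}{Theorem}
\newtheorem{pr}[tm]{Proposition}
\newtheorem{lm}[tm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[tm]{Remark}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\covol}{\operatorname{covol}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\pagestyle{plain}
\title{Counting pairs of points in the plane with binary quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kass and Thorne on the number of rational points of bounded height on the Hilbert scheme of two points in the projective plane, for their heights $H_{s,t}$.

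Restricting quadrics to a line turns the problem into a count of primitive vectors of $\Z^3$ in ellipsoids, for which Gauss's argument with unit cubes is accurate enough. A few more lines extend the asymptotic formula from $s/t>1$ to $s/t>2/3$, and show that this range is best possible.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the rational points of the {\itshape Hilbert scheme} $\Hilb^2(\bbP^2)$, that is, the closed subschemes $Z\subset\bbP^2_\Q$ of dimension $0$ and degree $2$. Let $I_Z(e)$ be the lattice of integral forms of degree $e$ in the homogeneous ideal of $Z$, and measure covolumes in the inner product for which the monomials are orthonormal. Kass and Thorne \cite{KT} introduced the heights
\[
H_{s,t}(Z)=\big(\covol I_Z(1)\big)^{s-t}\big(\covol I_Z(2)\big)^{t}\qquad(s,t>0),
\]
which include, up to bounded factors, the heights attached to all projective embeddings of $\Hilb^2(\bbP^2)$. They then estimated
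\[
N_{s,t}(B):=\#\{Z\in\Hilb^2(\bbP^2)(\Q)\colon H_{s,t}(Z)\le B\}.
\]
Our purpose is to give a simpler proof of their result. Throughout, $B\ge1$, and implied constants depend at most on $s$ and $t$ unless otherwise indicated.

\begin{tm}[Kass--Thorne]\label{thm:main}
Let $s,t>0$. Then
\begin{equation}\label{eq:main}
N_{s,t}(B)=c_{s,t}B^{3/t}+O\big(B^{2/t}+B^{3/s}\log B\big),
\end{equation}
where
\begin{gather}
c_{s,t}=\frac{\pi}{3\zeta(3)}\sum_{\substack{(a,b,c)\in\Z^3\\ \gcd(a,b,c)=1}}
\frac{(a^2+b^2+c^2)^{\frac32-\frac{3s}{2t}}}{P(a,b,c)},\label{eq:const}\\
P(a,b,c)=a^6+b^6+c^6+2(a^4b^2+a^4c^2+b^4a^2+b^4c^2+c^4a^2+c^4b^2)+5a^2b^2c^2.\notag
\end{gather}
\end{tm}

The main term in \eqref{eq:main} dominates the error when $s/t>1$. Our proof discards a factor in its last step, and keeping that factor gives the following refinement.

\begin{tm}\label{thm:sharp}
Let $s,t>0$. Then
\begin{equation}\label{eq:sharp}
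N_{s,t}(B)-c_{s,t}B^{3/t}\ll
\begin{cases}
B^{2/t}&\text{if }s>t,\\
B^{2/t}\log(2B)&\text{if }s=t,\\
B^{2/s}&\text{if }s<t.
\end{cases}
\end{equation}
Moreover $N_{s,t}(B)\gg B^{2/s}$, and $N_{s,t}(B)\sim c_{s,t}B^{3/t}$ as $B\to\infty$ if and only if $s/t>2/3$.
\end{tm}

The order of growth $B^{3/t}$ is the one predicted by the {\itshape Batyrev--Manin conjecture} \cite{BM}; see \cite[Section~5]{KT}. The failure for $s/t\le 2/3$ is already caused by a single curve of nonreduced subschemes, which the conjecture allows one to remove.

\medskip
{\itshape Summary of the proof.}
Every $Z$ lies on a unique line $\ell=0$, where it is cut out by a primitive binary quadratic form. The height condition confines the three coefficients of this form to an ellipsoid. If the line is parametrized by a short basis $u,v$, then the restriction map $q\mapsto q(xu+yv)$ has small matrix entries, so the ellipsoid lies in a ball of radius $T\ll B^{1/t}|\ell|^{-s/t}$ (Proposition~\ref{pr:ellipsoid}). However thin the ellipsoid is, its primitive points can be counted with error $O(T^2)$ (Lemma~\ref{lm:gauss}). Summing over $\ell$ gives \eqref{eq:main}.

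\medskip
{\itshape Comparison to work of Kass and Thorne.}
The only earlier proof of Theorem~\ref{thm:main} that we know is the one in \cite{KT}. We take from it the plan of counting line by line and the covolume identities that produce the main term. The difference lies in how the error is made uniform in $\ell$, which is the main work in \cite{KT}.

Kass and Thorne count points of a varying quotient lattice in a ball. They first prove a counting lemma whose error term involves all three successive minima, adapting an argument of Schmidt \cite{Sch}. That proof uses Minkowski's second theorem, a basis comparable to the successive minima, and Davenport's lemma \cite{Dav}. They then estimate the minima of the quotient lattice, obtaining the crucial lower bound by a case analysis of denominators in $\R^6$. None of these steps is needed here. They are replaced by the choice of a short basis of a plane lattice, a bound for the entries of one matrix, and a count of unit cubes. The proof below is self-contained and uses no result of \cite{KT}.

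Our tools are classical. Lemma~\ref{lm:basis} is Lagrange--Gauss reduction, and Lemma~\ref{lm:gauss} is the counting argument of Gauss and Lipschitz followed by M\"obius inversion. Counting points of a line by the coefficients of their equations is also the method of Masser and Vaaler \cite{MV}. Leading constants given by a sum over fibers were predicted by Batyrev and Tschinkel \cite{BT}, and were obtained for conic bundles by Frei and Loughran \cite{FL}. The anticanonical height on $\Hilb^2(\bbP^2)$, which corresponds to $s=0$, was treated by Le Rudulier \cite{LR} and is not considered here.

\section{The Hilbert scheme and binary quadratic forms}\label{sec:hilb}

In this section we parametrize the subschemes lying on a given line, and then express the height condition in terms of the parameters.

Write $S(e)$ and $S_\R(e)$ for the integral and the real forms of degree $e$ in $X_0,X_1,X_2$, and $|\cdot|$ for the Euclidean length of a vector or of the coefficient vector of a form. The letter $\ell$ always denotes a primitive form $aX_0+bX_1+cX_2\in S(1)$. We put $\sigma=s/t$.

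\subsection{Parametrization of rational points}

\begin{lm}\label{lm:basis}
For each $\ell$ there is a basis $u,v,w$ of $\Z^3$ such that
\[
\ell(u)=\ell(v)=0,\qquad \ell(w)=1,\qquad |u|\le|v|\le 2|\ell|/|u|.
\]
\end{lm}

\begin{proof}
Since $\ell$ is primitive, some $w\in\Z^3$ has $\ell(w)=1$. Then $\Z^3=L\oplus\Z w$, where $L$ is the kernel of $\ell$ on $\Z^3$. Choose a basis $u,v$ of $L$ with $|u|^2+|v|^2$ minimal and $|u|\le|v|$, and let $\theta$ be the angle between $u$ and $v$. From $|v\pm u|\ge|v|$ we get $2|\langle u,v\rangle|\le|u|^2\le|u||v|$, so $\sin\theta\ge\sqrt3/2>1/2$. The parallelepiped spanned by $u,v,w$ has volume $1$ and height $1/|\ell|$ above the plane $\ell=0$. Its base therefore has area $|u||v|\sin\theta=|\ell|$.
\end{proof}

Fix such a basis for each $\ell$; we write $u_\ell$ for $u$ when $\ell$ varies. Identify real binary quadratic forms with $\R^3$ by their coefficients, and define the {\itshape restriction map}
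\[
\rho\colon S_\R(2)\to\R^3,\qquad q\mapsto q(xu+yv).
\]
The substitution $(X_0,X_1,X_2)=xu+yv+zw$ is a graded isomorphism $\Z[X_0,X_1,X_2]\to\Z[x,y,z]$ sending $\ell$ to $z$, and $\rho$ is this substitution followed by setting $z=0$. Hence
\begin{equation}\label{eq:exact}
0\longrightarrow \ell\, S(1)\longrightarrow S(2)\stackrel{\rho}{\longrightarrow}\Z^3\longrightarrow0
\end{equation}
is exact, and the kernel of $\rho$ on $S_\R(2)$ is $K:=\ell\,S_\R(1)$.

\begin{lm}\label{lm:param}
Every $Z\in\Hilb^2(\bbP^2)(\Q)$ lies on exactly one rational line. Those on the line $\ell=0$ correspond bijectively to the pairs $\pm f$ of primitive vectors in $\Z^3$. Under this correspondence
\[
I_Z(1)=\Z\ell,\qquad I_Z(2)=\ell\,S(1)\oplus\Z q,
\]
where $q$ is any element of $S(2)$ with $\rho(q)=f$.
\end{lm}

\begin{proof}
As $H^0(Z,\calO_Z(1))$ has dimension $2$, some nonzero rational linear form vanishes on $Z$. Two independent ones cannot, since they cut out a scheme of degree $1$. This gives the first claim and the formula for $I_Z(1)$.

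The map $[x:y]\mapsto[xu+yv]$ identifies $\bbP^1_\Q$ with the line $\ell=0$. The subschemes of $\bbP^1_\Q$ of degree $2$ are the zero schemes of nonzero binary quadratic forms $f$, taken up to scaling, and requiring $f$ to be integral and primitive determines it up to sign. An element of $S(2)$ vanishes on $Z$ exactly when its restriction lies in $\Q f\cap\Z^3=\Z f$. The formula for $I_Z(2)$ now follows from \eqref{eq:exact}.
\end{proof}

In \cite{KT} the lattices $I_Z(e)$ are defined using the $\Z$-flat model of $Z$. They are the same lattices, because an integral form vanishes on a flat model exactly when it vanishes on the generic fiber.

\subsection{The height condition}

Let $\Delta=\covol(\ell\,S(1))$. The Gram determinant of $X_0\ell,X_1\ell,X_2\ell$ is
\begin{equation}\label{eq:gram}
\Delta^2=\det\begin{pmatrix}|\ell|^2&ab&ac\\ ab&|\ell|^2&bc\\ ac&bc&|\ell|^2\end{pmatrix}
=P(a,b,c)\ge a^6+b^6+c^6\gg|\ell|^6.
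\end{equation}
By an {\itshape ellipsoid} we mean the image of the closed unit ball of $\R^3$ under an invertible linear map. All balls are closed and centered at the origin.

\begin{pr}\label{pr:ellipsoid}
In the notation of Lemma~\ref{lm:param}, we have $H_{s,t}(Z)\le B$ if and only if $f\in\calE_\ell$, where $\calE_\ell$ is an ellipsoid of volume
\begin{equation}\label{eq:vol}
\vol\calE_\ell=\frac{4\pi}{3}\cdot\frac{|\ell|^{3-3\sigma}}{P(a,b,c)}\,B^{3/t}\ll B^{3/t}|\ell|^{-3-3\sigma}.
\end{equation}
For an absolute constant $C\ge1$, this ellipsoid lies in the ball of radius
\begin{equation}\label{eq:radius}
T_\ell=C\,B^{1/t}\,|\ell|^{-\sigma}\,|u_\ell|^{-2}.
\end{equation}
\end{pr}

\begin{proof}
Write $q^\perp$ for the orthogonal projection of $q\in S_\R(2)$ to $K^\perp$. The map $\rho\colon K^\perp\to\R^3$ is an isomorphism, and $\rho(q^\perp)=\rho(q)$. Lemma~\ref{lm:param} gives $\covol I_Z(1)=|\ell|$ and $\covol I_Z(2)=\Delta|q^\perp|$. So $H_{s,t}(Z)\le B$ if and only if
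\[
|q^\perp|\le R:=B^{1/t}|\ell|^{1-\sigma}/\Delta .
\]
We therefore take $\calE_\ell$ to be the image under $\rho$ of the ball of radius $R$ in $K^\perp$.

To find its volume, lift the standard basis of $\Z^3$ to $q_1,q_2,q_3\in S(2)$. By \eqref{eq:exact}, these three forms together with $X_0\ell,X_1\ell,X_2\ell$ are a basis of $S(2)$, which has covolume $1$. Thus $q_1^\perp,q_2^\perp,q_3^\perp$ span a parallelepiped of volume $1/\Delta$, and $\rho$ maps it onto the unit cube. Hence $\vol\calE_\ell=\frac{4\pi}{3}R^3\Delta$, and \eqref{eq:vol} follows from \eqref{eq:gram}.

Finally, writing $u_i$ and $v_i$ for the coordinates of $u$ and $v$, we have
\[
\rho(X_iX_j)=u_iu_j\,x^2+(u_iv_j+u_jv_i)\,xy+v_iv_j\,y^2 .
\]
Every matrix entry of $\rho$ is thus at most $2|v|^2$ in absolute value, and by Lemma~\ref{lm:basis}
\begin{equation}\label{eq:key}
|\rho(q)|\ll|\ell|^2|u|^{-2}|q|\qquad\text{for all }q\in S_\R(2).
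\end{equation}
Since $R\ll B^{1/t}|\ell|^{-2-\sigma}$ by \eqref{eq:gram}, this gives \eqref{eq:radius}.
\end{proof}

\begin{rmk}
If $q\in S(2)$ is not a multiple of $\ell$, then $\rho(q^\perp)$ is a nonzero integer vector, so \eqref{eq:key} gives $\dist(q,K)\gg|\ell|^{-2}$. Up to the value of the constant, this is the bound proved by case analysis in \cite[Section~3]{KT}.
\end{rmk}

\section{Lattice points in an ellipsoid}\label{sec:gon}

The next estimate holds for small $T$ as well as large $T$, so the M\"obius inversion in its proof needs no truncation.

\begin{lm}\label{lm:gauss}
Let $\calE$ be an ellipsoid contained in the ball of radius $T>0$. Then
\[
\#\{f\in\Z^3\cap\calE\colon f\text{ primitive}\}=\frac{\vol\calE}{\zeta(3)}+O(T^2),
\]
with an absolute implied constant.
\end{lm}

\begin{proof}
Let $n(\calE)$ be the number of nonzero points of $\Z^3$ in $\calE$. We claim that
\begin{equation}\label{eq:gauss}
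n(\calE)=\vol\calE+O(T^2).
\end{equation}
If $T<1$, then $n(\calE)=0$ and $\vol\calE\ll T^3\le T^2$.

Suppose that $T\ge1$, and tile $\R^3$ by the unit cubes centered at the points of $\Z^3$. A cube that misses the boundary $\partial\calE$ contributes equally to $\#(\Z^3\cap\calE)$ and to $\vol\calE$. So it suffices to show that $O(T^2)$ cubes meet $\partial\calE$. The sphere of radius $T$ is a union of $O(T^2)$ sets of diameter at most $1$. The semiaxes of $\calE$ are at most $T$, so $\partial\calE$ is the image of this sphere under a linear map that does not increase distances. Hence $\partial\calE$ is also a union of $O(T^2)$ sets of diameter at most $1$. Each of them meets $O(1)$ cubes, which proves \eqref{eq:gauss}.

By M\"obius inversion, and \eqref{eq:gauss} applied to each $d^{-1}\calE$, the number of primitive points in $\calE$ is
\[
\sum_{d=1}^\infty\mu(d)\,n(d^{-1}\calE)
=\sum_{d=1}^\infty\left(\mu(d)\frac{\vol\calE}{d^3}+O\Big(\frac{T^2}{d^2}\Big)\right)
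=\frac{\vol\calE}{\zeta(3)}+O(T^2).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $N_\ell$ be the number of primitive points of $\Z^3$ in $\calE_\ell$. There are two choices of sign for $\ell$ and two for $f$, so Lemma~\ref{lm:param} and Proposition~\ref{pr:ellipsoid} give
\[
N_{s,t}(B)=\frac14\sum_\ell N_\ell,\qquad
c_{s,t}B^{3/t}=\frac14\sum_\ell\frac{\vol\calE_\ell}{\zeta(3)} .
\]
The second series converges by \eqref{eq:vol}.

Define $Y\ge1$ by $Y^\sigma=CB^{1/t}$, so that $Y\asymp B^{1/s}$. If $|\ell|>Y$, then $T_\ell<1$ and $N_\ell=0$. By \eqref{eq:vol}, these $\ell$ contribute
\[
\ll B^{3/t}\sum_{|\ell|>Y}|\ell|^{-3-3\sigma}\ll B^{3/t}Y^{-3\sigma}\le1
\]
to the second series. Applying Lemma~\ref{lm:gauss} with $T=T_\ell$ to the other $\ell$, we obtain
\begin{equation}\label{eq:error}
N_{s,t}(B)-c_{s,t}B^{3/t}\ll1+B^{2/t}\sum_{|\ell|\le Y}|\ell|^{-2\sigma}|u_\ell|^{-4}.
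\end{equation}
Now discard the factor $|u_\ell|^{-4}\le1$. As $\ell$ runs over a set of nonzero vectors of $\Z^3$, the right side is
\[
\ll B^{2/t}\Big(1+\int_1^Yr^{2-2\sigma}\,dr\Big)\ll
\begin{cases}
B^{2/t}&\text{if }\sigma>3/2,\\
B^{2/t}(1+\log B)&\text{if }\sigma=3/2,\\
B^{3/s}&\text{if }\sigma<3/2.
\end{cases}
\]
Since $2/t=3/s$ when $\sigma=3/2$, this is $O(B^{2/t}+B^{3/s}\log B)$ in every case. \qed

\section{The range of the asymptotic formula}\label{sec:sharp}

We finish by restoring the discarded factor. Nothing in this section is needed for Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Group the terms of \eqref{eq:error} according to the vector $u=u_\ell$. Given $u$, choose a nonzero coordinate $u_i$. Deleting the $i$th coefficient maps the forms $\ell$ with $\ell(u)=0$ injectively into $\Z^2-\{0\}$, and does not increase their lengths. Therefore
\[
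\sum_{|\ell|\le Y}|\ell|^{-2\sigma}|u_\ell|^{-4}
\le\sum_{u\in\Z^3-\{0\}}|u|^{-4}\sum_{\substack{k\in\Z^2\\0<|k|\le Y}}|k|^{-2\sigma}
\ll1+\int_1^Yr^{1-2\sigma}\,dr,
\]
because the sum over $u$ converges. Inserting this into \eqref{eq:error} and using $Y\asymp B^{1/s}$ proves \eqref{eq:sharp}. The error is $o(B^{3/t})$ when $\sigma>2/3$.

For the lower bound, take $\ell=aX_0+bX_1$ with $\gcd(a,b)=1$, and let $Z_\ell$ be the double point at $[0:0:1]$ on the line $\ell=0$. The forms $X_0^2$, $X_0X_1$, $X_1^2$, $X_2\ell$ vanish on $Z_\ell$ and span a primitive lattice of rank $4$, so they are a basis of $I_{Z_\ell}(2)$. They are orthogonal, whence $\covol I_{Z_\ell}(2)=|\ell|$ and $H_{s,t}(Z_\ell)=|\ell|^s$. Coprime pairs have positive density in $\Z^2$. So at least $\kappa B^{2/s}$ of the $Z_\ell$ have height at most $B$, where $\kappa>0$ is absolute.

Finally, suppose that $\sigma\le2/3$, so that $B^{2/s}\ge B^{3/t}$. Fix $M\ge1$, and let $c^{(M)}$ be the part of \eqref{eq:const} coming from $|\ell|\le M$. By Proposition~\ref{pr:ellipsoid} and Lemma~\ref{lm:gauss}, the lines with $|\ell|\le M$ contribute $c^{(M)}B^{3/t}+O_M(B^{2/t})$ to $N_{s,t}(B)$. The points $Z_\ell$ on the remaining lines contribute at least $\kappa B^{3/t}-O_M(1)$. Letting $B\to\infty$ and then $M\to\infty$, we find that
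\[
\liminf_{B\to\infty}B^{-3/t}N_{s,t}(B)\ge c_{s,t}+\kappa>c_{s,t}.\qedhere
\]
\end{proof}

\end{document}
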